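\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Groth}{{\mathfrak G}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[The $K$-theoretic Littlewood-Richardson rule by row operations]
{A proof of the $K$-theoretic Littlewood-Richardson rule by row operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Buch's formula for products of Schubert structure sheaves on a
Grassmannian by performing row operations on a determinant. The proof uses no
insertion algorithm and no involution on tableaux, and it does not assume the
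tableau formula for Grothendieck polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Grassmannian $X=\Gr(d,\C^n)$, and write $\C^k\subset\C^n$ for the
span of the first $k$ basis vectors. Every partition $\lambda$ inside the
rectangle with $d$ rows and $n-d$ columns determines a Schubert variety
\[
 \Omega_\lambda=\{V\in X \mid \dim(V\cap\C^{n-d+i-\lambda_i})\geq i
 \text{ for } 1\leq i\leq d\}\,.
\]
The classes $[\OO_{\Omega_\lambda}]$ are a basis of the Grothendieck ring
$K^\circ X$, so there are integers $c^\nu_{\lambda\mu}$ with
\[
 [\OO_{\Omega_\lambda}]\cdot[\OO_{\Omega_\mu}]
 =\sum_\nu c^\nu_{\lambda\mu}\,[\OO_{\Omega_\nu}]\,.
\]
Buch \cite[Thm.~5.4, Cor.~5.5, Thm.~8.1]{buch} proved that
$(-1)^{|\nu|-|\lambda|-|\mu|}c^\nu_{\lambda\mu}$ counts the set-valued tableaux
of shape $\lambda*\mu$ whose word is a reverse lattice word of content $\nu$,
and that stable Grothendieck polynomials multiply by the same rule. Our purpose
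is to give a short proof of this theorem.

The problem can be posed in terms of the Grothendieck polynomials of Lascoux and
Sch\"utzenberger \cite{ls}, whose stable limits were introduced by Fomin and
Kirillov \cite{fk}. Lenart \cite{lenart} solved it when one factor is a row or a
column. Buch's solution of the general case rests on a bumping algorithm for
set-valued tableaux, its inverse, and the local plactic algebra. Rules in terms
of increasing tableaux were later obtained from Hecke insertion \cite{bksty} and
from jeu de taquin \cite{ty}. Buch's own rule has been reproved by Li, Morse,
and Shields \cite{lms} with reverse plane partitions, and by Marberg, Tong, and
Yu \cite{mty} with square root crystals and Hecke insertion.

The simplest earlier proof that we know, and the closest to ours, is due to
Ikeda and Shimazaki \cite{is}. It extends Stembridge's proof of the classical
rule \cite{stembridge}. In that method one factor is written as a quotient of
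alternants and the other as a sum over tableaux. One must then show that this
sum is symmetric and that the tableaux violating the lattice condition cancel.
Both steps depend on involutions of Bender-Knuth type, which alter entries
across many rows and columns and have to be constructed anew for set-valued
tableaux.

From \cite{stembridge,is} we take the use of alternants and the idea of
cancelling at the first column where the lattice condition fails. The difference
is that we start with both factors as determinants. We remove the columns of
$\lambda$ one at a time, and the part not yet removed always remains a
determinant. The symmetry that the involutions were needed to establish can then
be read off from the entries of the matrix. What is left to prove is an identity
for a single box, Lemma~\ref{lemma_box}. Used once, it produces the set-valued
fillings of a column. Used again, it discards the fillings that violate the
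lattice condition, and terms that cancel each other differ in only one box.

Our determinants are a bialternant form of the flagged Grothendieck polynomials
of Knutson, Miller, and Yong \cite{kmy}. Arguing by induction with flagged
determinants is an idea of Wachs \cite{wachs}, which Matsumura \cite{matsumura}
carried over to $K$-theory in order to prove a Jacobi-Trudi formula. We do not
use the results of these papers.

Sections \ref{sec_groth} and \ref{sec_tab} set up the notation for polynomials
and tableaux. The work is done in Section~\ref{sec_column}, and
Section~\ref{sec_rule} deduces the rule as a polynomial identity. Up to that
point nothing is assumed beyond elementary properties of determinants.
Section~\ref{sec_geom} contains the standard translation to $K^\circ X$ and to
stable Grothendieck polynomials.

\section{Grothendieck polynomials}
\label{sec_groth}

Fix $d\geq1$ and let $F=\Q(x_1,\dots,x_d)$. By the determinant with \emph{rows}
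$f_1,\dots,f_d\in F[t,t^{-1}]$ we mean $\det(f_r(x_i))_{1\leq r,i\leq d}\in F$.
Put
\[ z=t^{-1}-1 \qquad\text{and}\qquad z_i=x_i^{-1}-1\,. \]
For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_d\geq0)$, let
$a_\lambda$ be the determinant with rows $t^{\lambda_r}z^{r-1}$. In particular
$a_\emptyset=\prod_{i<j}(z_j-z_i)=\prod_{i<j}(x_i-x_j)/(x_ix_j)$. Define
\begin{equation}
\label{eqn_G}
 G_\lambda=\frac{a_\lambda}{a_\emptyset}
 =\frac{\det\bigl(x_i^{\lambda_r+d-r}(1-x_i)^{r-1}\bigr)}{\prod_{i<j}(x_i-x_j)}\,.
\end{equation}
This is a symmetric polynomial with integer coefficients. It is known to be the
Grothendieck polynomial of a Grassmannian permutation (see \cite{in}), and
Lemma~\ref{lemma_bialt} recalls why.

We will compute products by means of the $\Q$-linear map $F\to F$ given by
\[
 \langle f\rangle=\sum_{\sigma\in S_d}
 \sigma\bigl(z_2\,z_3^2\cdots z_d^{d-1}\,f\bigr)\,,
\]
where $S_d$ permutes the variables $x_i$. Because $a_\lambda$ is alternating, we
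have
\begin{equation}
\label{eqn_product}
 \langle x^\mu\,a_\lambda\rangle=a_\lambda\,a_\mu\,.
\end{equation}
Moreover, for $2\leq j\leq d$,
\begin{equation}
\label{eqn_vanish}
 \langle f\rangle=0\quad
 \text{if $z_jf$ changes sign when $x_{j-1}$ and $x_j$ are exchanged,}
\end{equation}
since $z_{j-1}$ and $z_j$ have the same exponent in
$z_2z_3^2\cdots z_d^{d-1}/z_j$.

\section{Set-valued tableaux}
\label{sec_tab}

We recall the terminology of \cite{buch}. A \emph{set-valued tableau}, or
tableau for short, assigns a finite non-empty set of positive integers to each
box of a skew diagram. If $A$ and $A'$ are the sets in two adjacent boxes, we
require $\max A\leq\min A'$ when $A'$ is to the right of $A$, and
$\max A<\min A'$ when $A'$ is below $A$. The \emph{content} of a tableau $T$ is
the vector $(c_1,c_2,\dots)$ where $c_j$ counts the occurrences of $j$. We write
$x^T=\prod x_j^{c_j}$, $|T|=\sum c_j$, and
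$\mu+T=(\mu_1+c_1,\mu_2+c_2,\dots)$.

We \emph{read} a tableau by taking its columns from right to left, the boxes of
each column from top to bottom, and the entries of each box in decreasing order.
Given a partition $\mu$, call $T$ \emph{$\mu$-admissible} if, at every stage of
the reading, $\mu$ plus the content of the entries read so far is a partition.
The \emph{word} of $T$ lists the entries in the opposite order. To say that it
is a \emph{reverse lattice word} is to say that $T$ is $\emptyset$-admissible.

The skew diagram $\lambda*\mu$ consists of $\lambda$ together with a copy of
$\mu$ to its north-east, the two sharing no row or column. Let
$N^\nu_{\lambda\mu}$ be the number of tableaux of shape $\lambda*\mu$ and
content $\nu$ whose word is a reverse lattice word.

\begin{lemma}
\label{lemma_star}
$N^\nu_{\lambda\mu}$ is the number of $\mu$-admissible tableaux $T$ of shape
$\lambda$ with $\mu+T=\nu$.
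\end{lemma}
\begin{proof}
The boxes of $\mu$ are read before those of $\lambda$. The tableau of shape
$\mu$ with $\{r\}$ in each box of row $r$ is $\emptyset$-admissible and has
content $\mu$, so it suffices to see that no other tableau of this shape is
$\emptyset$-admissible. Suppose the rows above row $r$ are as stated. The
largest entry $j$ of row $r$ is preceded in the reading only by entries of those
rows, which forces $j\leq r$. Since columns increase strictly, all entries of
row $r$ equal $r$.
\end{proof}

A \emph{column} is a tableau $C=(A_1,\dots,A_k)$ with one column, its sets being
listed from the top. An entry $j\geq2$ of $C$ is an \emph{obstruction} for $\mu$
if $\mu_{j-1}=\mu_j$ and all entries in the boxes above $j$ are smaller than
$j-1$. No integer occurs twice in $C$, and $j-1$ is read before $j$ exactly when
it lies in a higher box. Hence $C$ is $\mu$-admissible if and only if it has no
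obstruction for $\mu$.

\section{Removing a column}
\label{sec_column}

In this section all partitions have at most $d$ parts. For $0\leq q\leq d$ set
\[ v_q=\prod_{j=q+1}^d\Bigl(1-\frac{z}{z_j}\Bigr)\in F[t,t^{-1}]\,. \]
Thus $v_d=1$, while $v_0$ vanishes at each of $t=x_1,\dots,x_d$. Observe that
$v_q$ is symmetric in $x_{j-1}$ and $x_j$ unless $q=j-1$. For $q\geq1$ the
relation $v_{q-1}=(1-z/z_q)\,v_q$ may be written in either of the forms
\begin{equation}
\label{eqn_v}
 v_q-v_{q-1}=z\,v_q/z_q\,,\qquad (1-x_q)\,t\,v_{q-1}=(t-x_q)\,v_q\,.
\end{equation}

A \emph{flag} is a sequence of integers $b=(b_1\leq\dots\leq b_d)$ with
$r\leq b_r\leq d$ for all $r$. Let $D(\lambda,b)$ be the determinant with rows
$t^{\lambda_r}z^{r-1}v_{b_r}$. Then
\begin{equation}
\label{eqn_ends}
 D(\lambda,(d,\dots,d))=a_\lambda
 \qquad\text{and}\qquad D(\emptyset,b)=a_\emptyset\,.
\end{equation}
The second equality holds because $z^{r-1}v_{b_r}$ is a polynomial in $z$ of
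degree at most $d-1$ with lowest term $z^{r-1}$, so these rows are obtained from
$1,z,\dots,z^{d-1}$ by a unitriangular transformation.

For $0\leq p<q\leq d$ define
\[ B_{p,q}=\sum_A(-1)^{|A|-1}\,x^A\,v_{\min A}\,, \]
where $A$ runs through the subsets of $\{p+1,\dots,q\}$ that contain $q$, and
$x^A=\prod_{j\in A}x_j$. Also put $\gamma_{p,q}=\prod_{j=p+1}^q(1-x_j)$.

\begin{lemma}
\label{lemma_box}
We have $z_q\,B_{p,q}=t\,(z\,v_q+\gamma_{p,q}\,v_p)$.
\end{lemma}
\begin{proof}
We use descending induction on $p$, together with $z_qx_q=1-x_q$. If $p=q-1$,
the left side is $(1-x_q)v_q$, and the right side is $(1-t)v_q+(t-x_q)v_q$ by
\eqref{eqn_v}. When $p$ is lowered to $p-1$, the new sets $A$ are those with
minimum $p$, and they add $-x_p\gamma_{p,q}v_p$ to the left side. The right side
gains $\gamma_{p,q}\bigl((1-x_p)\,t\,v_{p-1}-t\,v_p\bigr)$, which is the same by
\eqref{eqn_v}.
\end{proof}

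For the next two lemmas, let $\lambda\neq\emptyset$ be a partition whose last
column has $k$ boxes, and let $\lambda^-$ be the result of deleting this column.
Let $b$ be a flag with $b_r=d$ for $r>k$. We write $C\leq b$ if
$C=(A_1,\dots,A_k)$ is a column with $k$ boxes and $\max A_r\leq b_r$ for each
$r\leq k$. Such a column determines a new flag
\[ b(C)=(\min A_1,\dots,\min A_k,d,\dots,d)\,. \]

\begin{lemma}
\label{lemma_expand}
$\displaystyle D(\lambda,b)=\sum_{C\leq b}(-1)^{|C|-k}\,x^C\,D(\lambda^-,b(C))$.
\end{lemma}
\begin{proof}
All these determinants agree in rows $k+1,\dots,d$, so we follow only the first
$k$ rows. Set $m=\lambda_1=\dots=\lambda_k$, and fix $0=q_0<q_1<\dots<q_k$ with
$q_r\leq b_r$. A column with $\max A_r=q_r$ for all $r$ amounts to independent
choices of sets $A_r\subset\{q_{r-1}+1,\dots,q_r\}$ containing $q_r$. By
multilinearity, the terms of these columns add up to the determinant whose row
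$r$ is
\[
 t^{m-1}z^{r-1}B_{q_{r-1},q_r}
 =\frac{1}{z_{q_r}}\,t^mz^{r}v_{q_r}
 +\frac{\gamma_{q_{r-1},q_r}}{z_{q_r}}\,t^mz^{r-1}v_{q_{r-1}}\,.
\]
The function $t^mz^{r-1}v_{q_{r-1}}$ vanishes at every $x_i$ if $r=1$, and is an
$F$-multiple of the first summand of row $r-1$ if $r>1$. Working downwards, we
may therefore delete all the second summands. By \eqref{eqn_v}, row $r$ is then
$t^mz^{r-1}(v_{q_r}-v_{q_r-1})$.

Now sum over $q_k$ in the range $q_{k-1}<q_k\leq b_k$. Since
$q_{k-1}\leq b_k$, row $k$ telescopes to $t^mz^{k-1}(v_{b_k}-v_{q_{k-1}})$, even
if the range is empty. The term with $v_{q_{k-1}}$ can be deleted for the same
reason as before. This leaves row $k$ of $D(\lambda,b)$, which does not depend
on the $q_r$. Summing in the same way over $q_{k-1},\dots,q_1$, we arrive at
$D(\lambda,b)$.
\end{proof}

\begin{lemma}
\label{lemma_cancel}
For every partition $\mu$ we have
\[
 \bigl\langle x^\mu D(\lambda,b)\bigr\rangle
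 =\sum_C(-1)^{|C|-k}\,\bigl\langle x^{\mu+C}D(\lambda^-,b(C))\bigr\rangle\,,
\]
where the sum is over the $\mu$-admissible columns $C\leq b$.
\end{lemma}
\begin{proof}
Lemma~\ref{lemma_expand} gives this identity with the sum taken over all
$C\leq b$. Suppose $C$ is not $\mu$-admissible, and let $j\in A_r$ be its
largest obstruction. Put $p=\max A_{r-1}$, or $p=0$ if $r=1$. Then $p<j-1$ and
$\mu_{j-1}=\mu_j$. Define the class of $C$ to consist of the columns obtained by
replacing the entries of $A_r$ smaller than $j$ with an arbitrary subset of
$\{p+1,\dots,j-1\}$. This preserves the maximum of every box and all entries
$\geq j$, so each column in the class is $\leq b$ and has largest obstruction
$j$. The classes thus partition the columns $C\leq b$ that are not
$\mu$-admissible.

The class of $C$ contributes $\pm\langle x^\mu ME\rangle$ to the sum. Here $M$
is a monomial in the variables $x_i$ with $i\leq p$ or $i>j$, and $E$ is the
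determinant $D(\lambda^-,b(C))$ with the factor $v_{\min A_r}$ of row $r$
replaced by $B_{p,j}$. Multiply this row by $z_j$. It becomes symmetric in
$x_{j-1}$ and $x_j$, because $z_jB_{p,j}=t(zv_j+\gamma_{p,j}v_p)$ and $p<j-1$.
The other rows have the same symmetry, as they involve only factors $v_q$ with
$q\leq p$ or $q\geq j$. So exchanging $x_{j-1}$ and $x_j$ in $z_jE$ merely
exchanges two columns of the matrix, and $z_jE$ changes sign. Since $x^\mu M$ is
unchanged, the contribution is zero by \eqref{eqn_vanish}.
\end{proof}

\section{The Littlewood-Richardson rule}
\label{sec_rule}

\begin{thm}[Buch]
\label{thm_rule}
If $\lambda$ and $\mu$ are partitions with at most $d$ parts, then
\[
 G_\lambda\cdot G_\mu
 =\sum_\nu(-1)^{|\nu|-|\lambda|-|\mu|}\,N^\nu_{\lambda\mu}\,G_\nu\,,
\]
where $\nu$ runs through the partitions with at most $d$ parts.
\end{thm}
\begin{proof}
By \eqref{eqn_product} and \eqref{eqn_ends} we have
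$a_\lambda a_\mu=\langle x^\mu D(\lambda,(d,\dots,d))\rangle$. Apply
Lemma~\ref{lemma_cancel} once for each column of $\lambda$, from right to left.
Its hypotheses persist, since $\mu+C$ is a partition when $C$ is
$\mu$-admissible, and since the columns of $\lambda$ get weakly taller towards
the left. If $C'$ is the column chosen after $C$, then the condition
$C'\leq b(C)$ says exactly that the entries of $C'$ are at most $d$ and that
$C'$ may stand immediately to the left of $C$ in a tableau. Thus the possible
sequences of choices are the $\mu$-admissible tableaux $T$ of shape $\lambda$
with entries at most $d$. When no columns are left, the determinant is
$a_\emptyset$ by \eqref{eqn_ends}. Hence
\[
 a_\lambda\,a_\mu
 =\sum_T(-1)^{|T|-|\lambda|}\,\langle x^{\mu+T}a_\emptyset\rangle
 =\sum_T(-1)^{|T|-|\lambda|}\,a_\emptyset\,a_{\mu+T}\,.
\]
Divide by $a_\emptyset^2$ and use Lemma~\ref{lemma_star}.
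\end{proof}

\begin{example}
Take $d=2$, $\lambda=(2)$, and $\mu=(1)$. The right box of $\lambda$ can receive
$\{1\}$, $\{1,2\}$, or $\{2\}$. In the first two cases the left box must receive
$\{1\}$. In the third case $\mu$ has grown to $(1,1)$, so the choices $\{2\}$
and $\{1,2\}$ for the left box are obstructed, and again only $\{1\}$ remains.
The obstructed choices form one class, which contributes
$\langle x_1x_2\,z_1(x_1-x_2)\rangle=0$. We obtain
$G_{(2)}\,G_{(1)}=G_{(3)}-G_{(3,1)}+G_{(2,1)}$.
\end{example}

\begin{remark}
Iterating Lemma~\ref{lemma_expand} in place of Lemma~\ref{lemma_cancel} gives
$G_\lambda=\sum_T(-1)^{|T|-|\lambda|}x^T$, summed over all tableaux of shape
$\lambda$ with entries at most $d$. So the tableau formula
\cite[Thm.~3.1]{buch} for partition shapes is a by-product of the argument.
\end{remark}

\section{$K$-theory of Grassmannians}
\label{sec_geom}

It remains to match the polynomials $G_\lambda$ with Schubert classes. This is
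well known, and we include the argument to show that it does not depend on the
rule.

Let $s_i$ be the transposition $(i,i+1)$, and set
\[ \pi_if=\frac{(1-x_{i+1})\,f-(1-x_i)\,s_if}{x_i-x_{i+1}}\,. \]
The Grothendieck polynomials $\Groth_w$ for $w\in S_n$ are determined by
$\Groth_{w_0}=\prod_i x_i^{n-i}$ for the longest permutation $w_0$, and
$\Groth_w=\pi_i\Groth_{ws_i}$ whenever $w(i)<w(i+1)$. We quote two classical
facts.

(a) Let $Y$ be the variety of complete flags in $\C^n$, with tautological
bundles $0=\cS_0\subset\cS_1\subset\dots\subset\cS_n$. Let $\Omega_w\subset Y$
be the Schubert variety of flags with
$\dim(V_p\cap\C^k)\geq\#\{i\leq p\mid w(i)>n-k\}$ for all $p$ and $k$. Then
$[\OO_{\Omega_w}]$ is the value of $\Groth_w$ at $x_i=1-[\cS_i/\cS_{i-1}]$. See
\cite{ls} or \cite[Thm.~3]{fl}.

(b) The composite $\pi_u$ of the operators $\pi_i$ along a reduced word for the
longest element $u\in S_d$ is given by
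\[
 \pi_uf=\sum_{\sigma\in S_d}
 \sigma\Bigl(f\prod_{i<j\leq d}\frac{1-x_j}{x_i-x_j}\Bigr)\,.
\]
This is Demazure's formula \cite{demazure}, \cite[Ch.~II]{macdonald}, applied to
the variables $(1-x_i)^{-1}$.

If $\lambda$ has at most $d$ parts and $\lambda_1\leq n-d$, let
$w_\lambda\in S_n$ be the permutation with $w_\lambda(i)=i+\lambda_{d+1-i}$ for
$i\leq d$ whose remaining values are in increasing order.

\begin{lemma}
\label{lemma_bialt}
$\Groth_{w_\lambda}=G_\lambda$.
\end{lemma}
\begin{proof}
The code $c$ of a permutation $w$ is given by $c_i=\#\{j>i\mid w(j)<w(i)\}$. We
claim that $\Groth_w=x^c$ if $c$ is weakly decreasing. This holds for $w_0$.
Otherwise let $i$ be minimal with $w(i)<w(i+1)$. Then
$c_1>\dots>c_i=c_{i+1}$, and the code of $ws_i$ is the weakly decreasing
sequence obtained by adding $1$ to $c_i$. Descending induction on length gives
$\Groth_w=\pi_i(x_ix^c)=x^c\,\pi_i(x_i)=x^c$.

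The code of $w_\lambda u$ is $(\lambda_1+d-1,\dots,\lambda_d,0,\dots,0)$.
Therefore $\Groth_{w_\lambda}=\pi_u\bigl(\prod_r x_r^{\lambda_r+d-r}\bigr)$,
which equals \eqref{eqn_G} by (b).
\end{proof}

\begin{thm}[Buch]
The structure constants of $K^\circ\Gr(d,\C^n)$ are
\[ c^\nu_{\lambda\mu}=(-1)^{|\nu|-|\lambda|-|\mu|}\,N^\nu_{\lambda\mu}\,. \]
\end{thm}
\begin{proof}
Let $\cS$ be the tautological subbundle on $X$. Define a ring homomorphism
$\phi_n:\Z[x_1,\dots,x_d]^{S_d}\to K^\circ X$ by sending the $i$th elementary
symmetric polynomial in $1-x_1,\dots,1-x_d$ to $[\bigwedge^i\cS]$. By
Theorem~\ref{thm_rule} it suffices to show that $\phi_n(G_\nu)$ is
$[\OO_{\Omega_\nu}]$ if $\nu_1\leq n-d$, and zero otherwise.

The projection $Y\to X$ is a tower of projective bundles, so it is smooth and
its pullback on Grothendieck rings is injective. It pulls $\cS$ back to $\cS_d$,
and the preimage of $\Omega_\nu$ is $\Omega_{w_\nu}$ \cite[\S10.6]{fulton}. The
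first case now follows from (a) and Lemma~\ref{lemma_bialt}.

If $\nu_1>n-d$, put $n'=d+\nu_1>n$. Identifying $\C^n$ with the span of the last
$n$ basis vectors of $\C^{n'}$ gives an embedding $\iota:X\to\Gr(d,\C^{n'})$
with $\phi_n=\iota^*\phi_{n'}$. By the first case,
$\phi_n(G_\nu)=\iota^*[\OO_{\Omega_\nu}]$. Every subspace in
$\Omega_\nu\subset\Gr(d,\C^{n'})$ contains the first basis vector of $\C^{n'}$.
So $\Omega_\nu$ is disjoint from $\iota(X)$, and the pullback is zero.
\end{proof}

Finally, the stable Grothendieck polynomial $G_\lambda(x)$ is the
coefficientwise limit of $\Groth_{w_\lambda}$ as $d\to\infty$ \cite{fk}.

\begin{cor}[Buch]
For arbitrary partitions $\lambda$ and $\mu$ we have
\[
 G_\lambda(x)\cdot G_\mu(x)
 =\sum_\nu(-1)^{|\nu|-|\lambda|-|\mu|}\,N^\nu_{\lambda\mu}\,G_\nu(x)\,,
\]
and only finitely many terms of the sum are non-zero.
\end{cor}
\begin{proof}
In an $\emptyset$-admissible tableau, the first occurrence of an entry $j\geq2$
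is read after the first occurrence of $j-1$, and hence in a later box. For the
shape $\lambda*\mu$ all entries are therefore at most $|\lambda|+|\mu|$, so
there are finitely many such tableaux. Now let $d\to\infty$ in
Theorem~\ref{thm_rule} and use Lemma~\ref{lemma_bialt}.
\end{proof}

The same identity follows for the double stable polynomials $G_\lambda(x;y)$, as
in \cite{buch}. Indeed, the series $G_\lambda(1-e^{-x};1-e^{y})$ are
supersymmetric \cite{fk}, and a supersymmetric series in two infinite sets of
variables is determined by its value at $y=0$.

\begin{thebibliography}{99}

\bibitem{buch}
A.~S. Buch, \emph{A Littlewood-Richardson rule for the $K$-theory of
Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem{bksty}
A.~S. Buch, A.~Kresch, M.~Shimozono, H.~Tamvakis, and A.~Yong, \emph{Stable
Grothendieck polynomials and $K$-theoretic factor sequences}, Math. Ann.
\textbf{340} (2008), 359--382.

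\bibitem{demazure}
M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert
g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem{fk}
S.~Fomin and A.~N. Kirillov, \emph{Grothendieck polynomials and the Yang-Baxter
equation}, Formal Power Series and Algebraic Combinatorics, DIMACS, Piscataway,
NJ, 1994, pp.~183--189.

\bibitem{fulton}
W.~Fulton, \emph{Young tableaux}, London Math. Soc. Student Texts, vol.~35,
Cambridge University Press, 1997.

\bibitem{fl}
W.~Fulton and A.~Lascoux, \emph{A Pieri formula in the Grothendieck ring of a
flag bundle}, Duke Math. J. \textbf{76} (1994), 711--729.

\bibitem{in}
T.~Ikeda and H.~Naruse, \emph{$K$-theoretic analogues of factorial Schur $P$-
and $Q$-functions}, Adv. Math. \textbf{243} (2013), 22--66.

\bibitem{is}
T.~Ikeda and T.~Shimazaki, \emph{A proof of $K$-theoretic Littlewood-Richardson
rules by Bender-Knuth-type involutions}, Math. Res. Lett. \textbf{21} (2014),
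333--339.

\bibitem{kmy}
A.~Knutson, E.~Miller, and A.~Yong, \emph{Gr\"obner geometry of vertex
decompositions and of flagged tableaux}, J. Reine Angew. Math. \textbf{630}
(2009), 1--31.

\bibitem{ls}
A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Structure de Hopf de l'anneau de
cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 629--633.

\bibitem{lenart}
C.~Lenart, \emph{Combinatorial aspects of the $K$-theory of Grassmannians},
Ann. Comb. \textbf{4} (2000), 67--82.

\bibitem{lms}
H.~Li, J.~Morse, and P.~Shields, \emph{Structure constants for $K$-theory of
Grassmannians, revisited}, arXiv:1601.04509.

\bibitem{macdonald}
I.~G. Macdonald, \emph{Notes on Schubert polynomials}, LaCIM, Universit\'e du
Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{mty}
E.~Marberg, K.~H. Tong, and T.~Yu, \emph{Grothendieck positivity for normal
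square root crystals}, arXiv:2501.16640.

\bibitem{matsumura}
T.~Matsumura, \emph{Flagged Grothendieck polynomials}, arXiv:1701.03561.

\bibitem{stembridge}
J.~R. Stembridge, \emph{A concise proof of the Littlewood-Richardson rule},
Electron. J. Combin. \textbf{9} (2002), Note~5.

\bibitem{ty}
H.~Thomas and A.~Yong, \emph{A jeu de taquin theory for increasing tableaux,
with applications to $K$-theoretic Schubert calculus}, Algebra Number Theory
\textbf{3} (2009), 121--148.

\bibitem{wachs}
M.~L. Wachs, \emph{Flagged Schur functions, Schubert polynomials, and
symmetrizing operators}, J. Combin. Theory Ser. A \textbf{40} (1985), 276--289.

\end{thebibliography}

\end{document}
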